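\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\sh}{\mathbin{\sqcup\!\sqcup}}
\newcommand{\pf}{\noindent\textbf{Proof.}\ }
\newcommand{\done}{\hfill$\blacksquare$\par\medskip}

\begin{document}
\title{Embedding the free Tortkara algebra into its universal enveloping
Rota-Baxter algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\noindent\textbf{Abstract:} We prove that, in characteristic 0, the free
Tortkara algebra embeds into its universal enveloping commutative
Rota-Baxter algebra of any weight. Thus all identities of the bracket
$P(a)b-aP(b)$, and all identities of the commutator in Zinbiel algebras,
follow from anticommutativity and one identity of degree 4. This solves the
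problem of special Tortkara identities. We also show that left-normed words
give a basis, which proves a conjecture of Diehl, Lyons, Prei{\ss} and
Reizenstein on iterated signed areas.

\section{Introduction}

Throughout, $F$ denotes a field of characteristic 0. A Tortkara algebra (see
\cite{Dz}) is an anticommutative $F$-algebra $T$ such that for all
$a,b,c\in T$,
\begin{equation}\label{tort}
(ab)(cb)=J(a,b,c)b,\quad\mbox{where}\quad J(a,b,c)=(ab)c+(bc)a+(ca)b.
\end{equation}
We write $T(X)$ for the free Tortkara algebra on a set $X$.

A commutative Rota-Baxter algebra of weight $\lambda\in F$ is a commutative
associative algebra $A$ with a linear operator $P$ such that
\begin{equation}\label{rb}
P(a)P(b)=P(P(a)b+aP(b)+\lambda ab),\quad a,b\in A.
\end{equation}
With the bracket
\begin{equation}\label{br}
[a,b]=P(a)b-aP(b)
\end{equation}
the space $A$ is a Tortkara algebra, denoted by $A^{(-)}$. If $\lambda=0$,
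then the operation $a\succ b=P(a)b$ satisfies
$$
(a\succ b+b\succ a)\succ c=a\succ(b\succ c),
$$
see \cite{Ag}, and (\ref{br}) is its commutator. Algebras with this identity
are called Zinbiel algebras. They are the dendriform dialgebras of J.-L.
Loday \cite{Lo} in which $a\prec b=b\succ a$.

Let $T$ be a Tortkara algebra with a basis $Y$, and let $\{yz\}$ be the
product of $y,z\in Y$ written in this basis. The universal enveloping
commutative Rota-Baxter algebra of $T$ of weight $\lambda$ is given by
generators and relations as
$$
U_\lambda(T)=RB_{com}(Y\mid P(y)z-yP(z)=\{yz\},\ y,z\in Y).
$$
Every homomorphism $T\to A^{(-)}$, with $A$ of weight $\lambda$, factors
through $U_\lambda(T)$. One calls $T$ special if it embeds into the
commutator algebra of a Zinbiel algebra. A special identity is an identity
that holds in all special Tortkara algebras but not in all Tortkara algebras.

\medskip

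Universal enveloping Rota-Baxter algebras were introduced by K.
Ebrahimi-Fard and L. Guo \cite{EG}. Y. Chen and Q. Mo \cite{CM} showed that a
dendriform dialgebra in characteristic 0 embeds into its enveloping algebra
of weight 0. V. Gubarev and P. Kolesnikov \cite{GK} extended this to the
dendriform version of an arbitrary variety. In particular, $T$ is special if
and only if it embeds into $U_0(T)$.

A theorem of Poincar\'e-Birkhoff-Witt type says, first of all, that the
known identities of a derived operation are all of its identities. This is
true for the commutator in associative algebras and for the pre-Lie product
in dendriform dialgebras \cite{DT}. It is false for the Jordan product
\cite{Gl} and for the pre-Jordan product \cite{BM}, where new identities
appear in degree 8.

For the bracket (\ref{br}) the question has been open since A.S.
Dzhumadil'daev \cite{Dz} found the identity (\ref{tort}). P. Kolesnikov
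\cite{Ko} constructed Tortkara algebras that are not special, so no embedding
theorem holds for all Tortkara algebras. M. Bremner \cite{Br} studied
identities of low degree by computer. A.S. Dzhumadil'daev, N.A. Ismailov and
F.A. Mashurov \cite{DIM} described the Tortkara subalgebra generated by $X$
in the free Zinbiel algebra on $X$, and proved that there are no special
identities in two variables.

The same bracket occurs in the theory of paths. If $P$ is integration, then
$P[a,b]$ is twice the signed area swept out by the plane curve
$(P(a),P(b))$. J. Diehl, T. Lyons, R. Prei{\ss} and J. Reizenstein
\cite{DLPR} proved that the iterated areas of a path determine its signature.
They conjectured that the left-normed iterated areas give a basis of the span
of all iterated areas.

The following theorem answers both questions.

\begin{theorem}\label{t1}
Let $F$ be a field of characteristic 0 and $X$ a totally ordered set.
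\begin{enumerate}
\item[1)] The free Tortkara algebra $T(X)$ embeds into its universal
enveloping commutative Rota-Baxter algebra of any weight $\lambda$. The
natural map from $T(X)$ to the free Zinbiel algebra on $X$ is also injective.
In particular, there are no special Tortkara identities.
\item[2)] The elements of $X$ and the left-normed words
\begin{equation}\label{basis}
(\cdots((x_1x_2)x_3)\cdots)x_n,\qquad n\geq2,\quad x_i\in X,\quad x_1<x_2,
\end{equation}
form a basis of $T(X)$.
\end{enumerate}
\end{theorem}

Consequently, every Tortkara algebra is a homomorphic image of a special one.
By \cite{Ko}, the words ``a homomorphic image of'' cannot be omitted. The
restriction on the characteristic is also necessary, as we show at the end of
the paper.

The proof compares two bounds for the dimensions of the homogeneous
components of $T(X)$. The main step is the upper bound: $T(X)$ is generated
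from $X$ by the derivations $E_z$, $z\in X$, which send each generator $x$ to
$zx$. We derive this from an identity (Lemma \ref{casimir}) suggested by the
Casimir operator of a contragredient Lie algebra, see \cite[Chapter 2]{Kac},
although that theory is not used. The lower bound is proved in the shuffle
algebra.

\section{Preliminaries}

In an anticommutative algebra, $J$ is skew-symmetric and
$J(a,b,c)=(ab)c-a(bc)+b(ac)$. The linearization of (\ref{tort}) is
\begin{equation}\label{lin}
(ab)(cd)+(ad)(cb)=J(a,b,c)d+J(a,d,c)b.
\end{equation}
Adding the instances of (\ref{lin}) for $(a,b,d,c)$ and $(b,a,c,d)$, we get
\begin{equation}\label{lin2}
2(ab)(cd)=J(a,b,c)d-J(a,b,d)c-J(c,d,a)b+J(c,d,b)a.
\end{equation}
For $d=b$ this is twice (\ref{tort}). So the three identities are equivalent.

The next lemma is known: see \cite{Dz} for weight 0, and \cite{DLPR} for
discrete areas, which correspond to nonzero weight. We include a proof.

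\begin{lemma}\label{known}
If $A$ is a commutative Rota-Baxter algebra of weight $\lambda$, then
$A^{(-)}$ is a Tortkara algebra.
\end{lemma}

\pf The cyclic sums of $[a,b]c$ and of $[a,b]P(c)$ are zero. Hence the
element $J=J(a,b,c)$ of $A^{(-)}$ is
$$
J=P([a,b])c+P([b,c])a+P([c,a])b,
$$
and by (\ref{rb}),
$$
P(J)=P([a,b])P(c)+P([b,c])P(a)+P([c,a])P(b).
$$
Thus $[J,b]=P([a,b])[c,b]+P([b,c])[a,b]=[[a,b],[c,b]]$. \done

For a Tortkara algebra $T$, let $\widehat T=Fe\oplus T$, where $T$ is a
subalgebra and
$$
ee=0,\qquad ea=a,\qquad ae=-a\qquad(a\in T).
$$
All products in $\widehat T$ lie in $T$. We extend each derivation of $T$ to
a derivation of $\widehat T$ by sending $e$ to 0.

\begin{lemma}\label{hat}
$\widehat T$ is a Tortkara algebra.
\end{lemma}

\pf We check (\ref{lin}) for arguments in $T\cup\{e\}$. Both sides are
symmetric in $b,d$ and skew-symmetric in $a,c$, so they vanish when $a=c=e$.
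Up to these symmetries, five cases with an argument $e$ remain. Since
$J(e,u,v)=uv$ for $u,v\in T$, the two sides have the following common values.
$$
\begin{array}{c|c|c|c|c|c}
\mbox{equal to }e& d& b,d& a& a,d& a,b,d\\ \hline
\mbox{value}& a(bc)-(ab)c& 2ac& b(cd)+d(cb)& -bc& 0
\end{array}
$$
\done

Let $M$ be a vector space and $a\mapsto R_a$ a linear map
$T\to\mathrm{End}(M)$. It is called a representation if $T\oplus M$, with the
product $(a+\xi)(b+\eta)=ab+R_a\eta-R_b\xi$, is a Tortkara algebra. Put
\begin{equation}\label{S}
S_{a,b}=R_{ab}-R_aR_b+R_bR_a.
\end{equation}
Both sides of (\ref{lin2}) change sign when $c,d$ are interchanged, and when
the pairs $(a,b)$, $(c,d)$ are interchanged. So it is enough to test
(\ref{lin2}) with $a,b,c\in T$ and $d\in M$. Therefore $R$ is a
representation if and only if
\begin{equation}\label{rep}
2R_{ab}R_c=R_{J(a,b,c)}+R_cS_{a,b}-R_bS_{c,a}-R_aS_{b,c},\qquad a,b,c\in T.
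\end{equation}
An $R$-derivation is a linear map $\delta:T\to M$ with
$\delta(ab)=R_a\delta(b)-R_b\delta(a)$. If $R$ is a representation of $T(X)$,
then every map $\delta:X\to M$ extends to an $R$-derivation, because
$x\mapsto x+\delta(x)$ extends to a homomorphism $T(X)\to T(X)\oplus M$.

\medskip

Let $Sh(X)$ be the space whose basis is the set of associative words in $X$,
and let $Sh^+(X)$ be the span of the nonempty words. In $Sh(X)$,
juxtaposition means concatenation. The shuffle product $\sh$ is commutative
and associative, has the empty word as its unit, and satisfies
\begin{equation}\label{shuffle}
(ux)\sh(vy)=(u\sh(vy))x+((ux)\sh v)y,\qquad x,y\in X.
\end{equation}
With $u\succ(vy)=(u\sh v)y$, the space $Sh^+(X)$ is the free Zinbiel algebra
on $X$; this holds over any field \cite{Lo}. We put
$[u,v]=u\succ v-v\succ u$. Since $u\sh v=u\succ v+v\succ u$, we have
\begin{equation}\label{adx}
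[x,u]=x\sh u-2ux,\qquad x\in X,\ u\in Sh^+(X).
\end{equation}

We also need the following construction of L. Guo and W. Keigher
\cite{GuoK}, written with the tensor factors in reverse order. Let $C=F[X]$.
Then $A_\lambda=\bigoplus_{n\geq1}C^{\otimes n}$ is a commutative Rota-Baxter
algebra of weight $\lambda$ with
$$
P(w)=w\otimes1,\qquad (u\otimes c)(v\otimes c')=(u\ast_\lambda v)\otimes cc'.
$$
Here $u\in C^{\otimes i}$, $v\in C^{\otimes j}$, $i,j\geq0$, and the mixable
shuffle $u\ast_\lambda v$ is the ordinary shuffle product plus tensors of
length less than $i+j$. These additional terms are absent if $\lambda=0$.

Regarding words as tensors, we have $Sh^+(X)\subset A_\lambda$. For
$\lambda=0$ and $u,v\in Sh^+(X)$ we have $P(u)v=u\succ v$. By Lemma
\ref{known}, there are homomorphisms
$$
\varphi:T(X)\to (Sh^+(X),[\ ,\ ]),\qquad
\varphi_\lambda:T(X)\to A_\lambda^{(-)}
$$
which are the identity on $X$. By induction on $n$, if $f$ is homogeneous of
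degree $n$, then
\begin{equation}\label{top}
\varphi_\lambda(f)=\varphi(f)+(\mbox{tensors of length less than }n).
\end{equation}

\section{The proof of Theorem \ref{t1}}

In the lemmas of this section, $X$ is finite, $T=T(X)$, and $T_n$ is the
homogeneous component of degree $n$. We work in the space
$W=\widehat T\otimes\widehat T$, and write its elements as
$\kappa=\sum p\otimes q$. Let $\varepsilon(q)$ be the coefficient of $e$ in
$q\in\widehat T$. Define
$$
\mu(\kappa)=\sum pq,\qquad \tau\kappa=\sum q\otimes p,\qquad
\rho(\kappa)=\sum\varepsilon(q)p,\qquad N=\ker\mu .
$$
For $u,v\in T$, define operators $R_v$ and $L_u=\tau R_u\tau$ on $W$ by
\begin{align*}
R_v\kappa&=\sum p\otimes vq+\sum p(vq)\otimes e,\\
L_u\kappa&=\sum up\otimes q+\sum e\otimes q(up).
\end{align*}
The second sums are chosen so that $R_vW\subseteq N$ and $L_uW\subseteq N$.
We have
\begin{equation}\label{rho}
\rho(L_u\kappa)=u\rho(\kappa),\qquad \rho(R_v\kappa)=\sum p(vq).
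\end{equation}
The operators $S_{v,w}$ on $W$ are defined by (\ref{S}). Put
$$
Z_\kappa(u,v)=\sum\big((up)(vq)+v(q(up))-u(p(vq))\big)\in T .
$$
By definition,
\begin{align*}
R_vL_u\kappa&=\sum\big(up\otimes vq+e\otimes v(q(up))
   +((up)(vq)+v(q(up)))\otimes e\big),\\
L_uR_v\kappa&=\sum\big(up\otimes vq+u(p(vq))\otimes e
   +e\otimes((vq)(up)+u(p(vq)))\big).
\end{align*}
Therefore
\begin{equation}\label{comm}
(R_vL_u-L_uR_v)\kappa=Z_\kappa(u,v)\otimes e+e\otimes Z_\kappa(u,v),
\end{equation}
and, on applying $\rho$,
\begin{equation}\label{Zrho}
Z_\kappa(u,v)=\rho(R_vL_u\kappa)-u\rho(R_v\kappa).
\end{equation}

Our first aim is a subspace of $W$ on which $L$ and $R$ are commuting
representations.

\begin{lemma}\label{l1}
Let $\kappa\in N$ and $u,v,w\in T$. Then
\begin{enumerate}
\item[1)] $Z_\kappa(u,v)=-Z_\kappa(v,u)=Z_{\tau\kappa}(u,v)$;
\item[2)] $\rho(S_{v,w}\kappa)=Z_\kappa(v,w)$.
\end{enumerate}
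\end{lemma}

\pf \textbf{1)} By (\ref{tort}) in $\widehat T$,
$$
(up)(uq)=(pu)(qu)=J(p,u,q)u=-u(q(up))+u(p(uq))+u((pq)u).
$$
Hence $Z_\kappa(u,u)=u(\mu(\kappa)u)=0$, which gives the first equality. The
second follows at once from the definition of $Z$.

\textbf{2)} By (\ref{rho}),
$\rho(R_vR_w\kappa)=\sum\big(p(v(wq))+v(p(wq))\big)$. So
$$
\rho(S_{v,w}\kappa)=\sum\big(pJ(v,w,q)-v(p(wq))+w(p(vq))\big).
$$
We use $q(vp)-p(vq)=(pq)v-J(v,p,q)$, and then (\ref{lin}) for $(v,w,q,p)$:
\begin{align*}
Z_\kappa(v,w)-\rho(S_{v,w}\kappa)
&=\sum\big((vp)(wq)+J(v,w,q)p+w(q(vp)-p(vq))\big)\\
&=\sum\big((vp)(wq)+J(v,w,q)p+J(v,p,q)w+w((pq)v)\big)\\
&=\sum\big((vw)(qp)+w((pq)v)\big).
\end{align*}
This is zero since $\sum pq=0$. \done

\begin{lemma}\label{l2}
Let $\kappa\in N$ and $Z_\kappa=0$. Then for all $u,v,w\in T$ we have
$Z_{R_w\kappa}=Z_{L_w\kappa}$ and
$$
Z_{R_w\kappa}(u,v)+Z_{R_u\kappa}(v,w)+Z_{R_v\kappa}(w,u)=0 .
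$$
\end{lemma}

\pf Put $f(u,v,w)=Z_{R_w\kappa}(u,v)$ and $g(u,v,w)=Z_{L_w\kappa}(u,v)$. By
Lemma \ref{l1}, both are skew-symmetric in the first two arguments. By
(\ref{comm}) we have $L_uR_w\kappa=R_wL_u\kappa$, so (\ref{Zrho}) gives
$$
f(u,v,w)=\rho(R_vR_wL_u\kappa)-u\rho(R_vR_w\kappa).
$$
Since $R_vR_w-R_wR_v=R_{vw}-S_{v,w}$, it follows from (\ref{Zrho}) and Lemma
\ref{l1} that
$$
f(u,v,w)-f(u,w,v)=Z_\kappa(u,vw)-Z_{L_u\kappa}(v,w)+uZ_\kappa(v,w)=-g(v,w,u).
$$
That is,
\begin{equation}\label{fg}
f(u,v,w)+f(w,u,v)+g(v,w,u)=0 .
\end{equation}
By Lemma \ref{l1}, the element $\tau\kappa$ satisfies the same hypotheses,
and replacing $\kappa$ by $\tau\kappa$ interchanges $f$ and $g$. Subtracting
the resulting equation from (\ref{fg}), we see that $h=f-g$ satisfies
$$
h(u,v,w)+h(w,u,v)=h(v,w,u).
$$
A cyclic shift gives $h(v,w,u)+h(u,v,w)=h(w,u,v)$. The sum of these two
equations is $2h(u,v,w)=0$. Thus $f=g$, and (\ref{fg}) is the second
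assertion. \done

For $a,b\in T$, let
$$
\alpha(a,b)=a\otimes b-b\otimes a-e\otimes ab+ab\otimes e .
$$
Then $\alpha(a,b)\in N$ and $\tau\alpha(a,b)=\alpha(b,a)=-\alpha(a,b)$. From
the definition of $R_c$,
\begin{equation}\label{Ralpha}
R_c\alpha(a,b)=a\otimes cb-b\otimes ca-ab\otimes c-e\otimes c(ab)
+(a(cb)-b(ca))\otimes e .
\end{equation}
In particular,
\begin{equation}\label{Raa}
R_a\alpha(a,b)=\alpha(a,ab).
\end{equation}
Let $K_n$ be the span of all elements $A_1\cdots A_k\alpha(a,b)$, where
$0\leq k\leq n$, $a,b\in T$, and each $A_i$ is $L_w$ or $R_w$ for some
$w\in T$. Let $K=\bigcup_nK_n$. Each $K_n$ is a $\tau$-stable subspace of
$N$, and $\rho(K)\subseteq T$.

\begin{lemma}\label{l3}
$Z_\kappa=0$ for every $\kappa\in K$. Hence $L_uR_v=R_vL_u$ on $K$ for all
$u,v\in T$.
\end{lemma}

\pf We prove the assertion for $K_n$ by induction on $n$. If $\kappa\in K_0$,
then $\tau\kappa=-\kappa$, so $Z_\kappa=0$ by Lemma \ref{l1}.

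Let $n\geq1$ and $\kappa=A_1\cdots A_n\alpha(a,b)$. Applying $\tau$ if
necessary, we may assume that $A_n=R_c$. By the induction hypothesis, the
following two operations do not change $Z_\kappa$:
\begin{enumerate}
\item[(i)] interchanging two adjacent operators $L_u$ and $R_v$, by
(\ref{comm});
\item[(ii)] replacing $A_1=R_w$ by $L_w$, by Lemma \ref{l2}.
\end{enumerate}
If some of $A_1,\dots,A_{n-1}$ are of type $R$, we move the leftmost of them
to the first place by (i) and change its type by (ii). Repeating this, we may
assume that $\kappa=\Lambda R_c\alpha(a,b)$, where $\Lambda$ is a product of
$n-1$ operators of type $L$.

Fix $\Lambda$ and consider the multilinear map $h:T^5\to T$,
$$
h(u,v;c,a,b)=Z_{\Lambda R_c\alpha(a,b)}(u,v)=Z_{R_c\Lambda\alpha(a,b)}(u,v).
$$
It is skew-symmetric in $u,v$ and in $a,b$. It vanishes for $c=a$, since
$\Lambda R_a\alpha(a,b)\in K_{n-1}$ by (\ref{Raa}). So it is skew-symmetric
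in $c,a,b$. By Lemma \ref{l2}, applied to $\Lambda\alpha(a,b)\in K_{n-1}$,
its cyclic sum over $u,v,c$ is zero.

These properties force $h=0$. Indeed, fix $a_1,\dots,a_5\in T$, and for a
permutation $(i,j,k,l,m)$ of $(1,\dots,5)$ put
$$
h_{ij}=\mathrm{sgn}(i,j,k,l,m)\,h(a_i,a_j;a_k,a_l,a_m).
$$
This depends only on the set $\{i,j\}$, and $h_{ij}+h_{jk}+h_{ki}=0$ for each
triple $\{i,j,k\}$. Let $s=\sum_{k=3}^5(h_{1k}+h_{2k})$. Summing over the six
triples that contain exactly one of $1,2$ gives
$2s+2(h_{34}+h_{45}+h_{53})=0$, so $s=0$. Summing over the three triples that
contain both $1$ and $2$ gives $3h_{12}+s=0$. Hence $h_{12}=0$. \done

\begin{lemma}\label{l4}
$R$ and $L$ are representations of $T$ on $K$.
\end{lemma}

\pf Since $L_u=\tau R_u\tau$, it is enough to check (\ref{rep}) for $R$. Let
$l_a$ be the left multiplication by $a$ in $\widehat T$, and
$s_{a,b}=l_{ab}-l_al_b+l_bl_a$. By Lemma \ref{hat}, the operators $l_a$ and
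$s_{a,b}$ satisfy (\ref{rep}).

Fix $\kappa\in K$, put $\bar a=\rho(R_a\kappa)$, and write $\equiv$ for
congruence modulo $T\otimes e$. We have $R_a\xi\equiv(1\otimes l_a)\xi$ for
all $\xi\in W$, and $R_b\kappa=(1\otimes l_b)\kappa+\bar b\otimes e$. Hence
\begin{align*}
R_aR_b\kappa&\equiv(1\otimes l_al_b)\kappa-\bar b\otimes a,\\
S_{a,b}\kappa&\equiv(1\otimes s_{a,b})\kappa+\bar b\otimes a-\bar a\otimes b.
\end{align*}
The second congruence is an equality, because $\rho$ vanishes on both sides
by Lemmas \ref{l1} and \ref{l3}.

Now apply the two sides of (\ref{rep}) to $\kappa$ and compute modulo
$T\otimes e$. The terms of the form $(1\otimes\cdots)\kappa$ agree. The
remaining term on the left is $-2\bar c\otimes ab$. The remaining terms on
the right are
$$
(\bar b\otimes ca-\bar a\otimes cb)-(\bar a\otimes bc-\bar c\otimes ba)
-(\bar c\otimes ab-\bar b\otimes ac)=-2\bar c\otimes ab .
$$
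So the difference of the two sides is $t\otimes e$ for some $t\in T$. It lies
in $N$, and $\mu(t\otimes e)=-t$. Thus $t=0$. \done

Call a bilinear map $B:T\times T\to W$ a biderivation if
$$
B(uv,w)=L_uB(v,w)-L_vB(u,w),\qquad B(u,vw)=R_vB(u,w)-R_wB(u,v).
$$
A biderivation is determined by its values on $X\times X$.

For $z\in X$, let $E_z$ be the derivation of $T$ with $E_z(x)=zx$ for all
$x\in X$. It acts on $W$ as $E_z\otimes1+1\otimes E_z$.

\begin{lemma}\label{l5}
There is a biderivation $B:T\times T\to K$ with $B(x,y)=\alpha(x,y)$ for all
$x,y\in X$. For $u,v\in T$ and $z\in X$, it satisfies
$$
\tau B(u,v)=B(v,u),\qquad E_zB(u,v)=B(E_zu,v)+B(u,E_zv).
$$
\end{lemma}

\pf Let $M$ be the space of $R$-derivations $T\to K$. By Lemma \ref{l4}, for
each $x\in X$ there is $\delta_x\in M$ with $\delta_x(y)=\alpha(x,y)$ for all
$y\in X$. By Lemma \ref{l3}, composition with $L_u$ preserves $M$, and by
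Lemma \ref{l4} this defines a representation of $T$ on $M$. So
$x\mapsto\delta_x$ extends to an $L$-derivation $u\mapsto\delta_u$ from $T$
to $M$. Put $B(u,v)=\delta_u(v)$.

The map $(u,v)\mapsto\tau B(v,u)$ is a biderivation with the same values on
$X\times X$. Hence it equals $B$.

Let $E=E_z$. Since $E$ is a derivation of $\widehat T$ and $Ee=0$, we have
$ER_v=R_vE+R_{Ev}$ and $EL_u=L_uE+L_{Eu}$. It follows that
$$
(u,v)\mapsto EB(u,v)-B(Eu,v)-B(u,Ev)
$$
is a biderivation. It remains to show that it vanishes on $X\times X$. By
(\ref{Ralpha}),
\begin{align*}
B(x,zy)&=R_z\alpha(x,y)-R_y\alpha(x,z)\\
&=2x\otimes zy-y\otimes zx+z\otimes yx-xy\otimes z+xz\otimes y\\
&\quad+e\otimes(y(xz)-z(xy))+(2x(zy)-y(zx)+z(yx))\otimes e .
\end{align*}
Interchanging $x,y$ and applying $\tau$, we get
\begin{align*}
B(zx,y)&=2zx\otimes y-zy\otimes x+xy\otimes z-z\otimes yx+x\otimes yz\\
&\quad+(x(yz)-z(yx))\otimes e+e\otimes(2y(zx)-x(zy)+z(xy)).
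\end{align*}
With $t=(zx)y+x(zy)$, the sum of these two elements is
$$
zx\otimes y-y\otimes zx+x\otimes zy-zy\otimes x-e\otimes t+t\otimes e .
$$
This is $\alpha(zx,y)+\alpha(x,zy)=EB(x,y)$, as required. \done

For $v\in T$, define $D_v:T\to T$ by $D_v(u)=\rho(B(u,v))$. By (\ref{rho}),
$D_v$ is a derivation of $T$, and it depends linearly on $v$. For $x,y\in X$
we have $D_y(x)=xy$. Since $\rho$ commutes with $E_z$, Lemma \ref{l5} gives
\begin{equation}\label{D}
D_y=-E_y,\qquad D_{E_zv}=E_zD_v-D_vE_z\qquad(y,z\in X,\ v\in T).
\end{equation}

In what follows, a nonassociative word in $X$ and its image in $T$ are
denoted by the same letter. For a word $w$ of length $n$, let $w^{ij}$ be the
word obtained by interchanging its $i$-th and $j$-th letters, and put
$$
\Gamma(w)=\sum_{1\leq i<j\leq n}(w-w^{ij})\in T_n .
$$
Define $\nabla w=\sum w'\otimes w''\in T\otimes\widehat T$ by induction on
the length:
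$$
\nabla x=x\otimes e\quad(x\in X),\qquad
\nabla(uv)=uv\otimes e+\sum v'\otimes uv''+\sum u'\otimes u''v .
$$
Thus $w'$ runs over the subwords of $w$, and $w''$ is obtained from $w$ by
replacing $w'$ with $e$.

\begin{lemma}\label{casimir}
For every nonassociative word $w$, we have $\Gamma(w)=-\sum D_{w'}(w'')$.
\end{lemma}

\pf For words $u,v$, let $G(u,v)=\sum(u\otimes v-\tilde u\otimes\tilde v)$.
The sum is over all choices of one position in $u$ and one position in $v$,
and $\tilde u,\tilde v$ are obtained by interchanging the letters in these
positions. We claim that
\begin{equation}\label{BG}
B(u,v)=G(u,v)+\sum D_{v'}(u)\otimes v''+\sum u''\otimes D_{u'}(v).
\end{equation}
We use induction on the total length of $u$ and $v$. For $u,v\in X$, both
sides are $\alpha(u,v)$. On each side, interchanging $u,v$ has the same
effect as applying $\tau$. So we may assume that $v=v_1v_2$. Then
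$B(u,v)=R_{v_1}B(u,v_2)-R_{v_2}B(u,v_1)$, and therefore
$$
B(u,v)=(1\otimes l_{v_1})B(u,v_2)-(1\otimes l_{v_2})B(u,v_1)+D_v(u)\otimes e,
$$
where the last term is found by applying $\rho$. The second term on the right
of (\ref{BG}) satisfies the same recursion, by the definition of $\nabla$.
The first and third terms satisfy it without the summand $D_v(u)\otimes e$:
the first by the definition of $G$, and the third because $D_{u'}$ is a
derivation. This proves (\ref{BG}).

Since $B(u,v)\in N$, applying $\mu$ to (\ref{BG}) gives
\begin{equation}\label{muG}
\mu(G(u,v))+\sum D_{v'}(u)v''+\sum u''D_{u'}(v)=0 .
\end{equation}

Now we use induction on the length of $w$. For $w\in X$, both sides of the
required equality are zero. Let $w=uv$. Then
$\Gamma(w)=\Gamma(u)v+u\Gamma(v)+\mu(G(u,v))$. On the other hand, by the
induction hypothesis and (\ref{muG}),
\begin{align*}
\sum D_{w'}(w'')&=\sum D_{v'}(uv'')+\sum D_{u'}(u''v)\\
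&=\sum D_{v'}(u)v''-u\Gamma(v)-\Gamma(u)v+\sum u''D_{u'}(v)\\
&=-\Gamma(w).
\end{align*}
\done

\begin{lemma}\label{upper}
For $n\geq2$, we have $T_n=\sum_{z\in X}E_z(T_{n-1})$. Hence
$\dim T_n\leq d^{\,n-2}\binom d2$, where $d=|X|$.
\end{lemma}

\pf Put $Q=\sum_zE_z(T_{n-1})$, and assume the assertion in all degrees from
2 to $n-1$. Then each homogeneous $v\in T$ of degree less than $n$ is a
linear combination of elements $E_{z_1}\cdots E_{z_k}(y)$ with $k\geq0$ and
$y,z_i\in X$. By (\ref{D}), $D_v$ is a linear combination of nonempty
products of the operators $E_z$. Since $D_w(e)=0$, Lemma \ref{casimir} shows
that $\Gamma(w)\in Q$ for every word $w$ of length $n$.

Let $V$ be the span of $X$. A fixed bracketing of $n$ letters defines a
linear map $\beta:V^{\otimes n}\to T_n$. Let
$\gamma=\sum_{i<j}(1-(ij))$ act on $V^{\otimes n}$ by permuting the factors.
We have shown that $\beta(\mathrm{im}\,\gamma)\subseteq Q$.

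In the basis of words, each $1-(ij)$ is a positive semidefinite symmetric
rational matrix. So $V^{\otimes n}=\mathrm{im}\,\gamma\oplus\ker\gamma$, and
$\ker\gamma$ is the space of symmetric tensors. This holds over $\mathbb Q$,
and hence over $F$. In every bracketing, some two letters are multiplied
together, so $\beta$ vanishes on symmetric tensors by anticommutativity. Thus
$\mathrm{im}\,\beta\subseteq Q$ for every bracketing, and $T_n=Q$.

The bound follows from $\dim T_2\leq\binom d2$. \done

We turn to the lower bound. For $x\in X$, let $\partial_x$ be the operator on
$Sh(X)$ which deletes the last letter of a word if that letter is $x$, and
sends all other words to 0. By (\ref{shuffle}), $\partial_x$ is a derivation
of the shuffle product. Consider the space
$$
H=\{g\in Sh^+(X)\mid \partial_x\partial_yg=-\partial_y\partial_xg
\mbox{ for all }x,y\in X\}
$$
of elements that are skew-symmetric in the last two letters. It is shown in
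\cite{DIM} that $\varphi(T)=H$. We need only the easy inclusion
$\varphi(T)\subseteq H$. It holds because $X\subset H$ and, for $u,v\in H$,
the element
$$
\partial_y\partial_x[u,v]=\partial_yu\sh\partial_xv-\partial_yv\sh\partial_xu
+u\sh\partial_y\partial_xv-v\sh\partial_y\partial_xu
$$
is skew-symmetric in $x,y$.

\begin{lemma}\label{lower}
Let $n\geq3$, and let $g_x\in H$, $x\in X$, be homogeneous of degree $n-1$.
If $\sum_x[x,g_x]=0$, then $g_x=0$ for all $x$.
\end{lemma}

\pf Let $I$ be the ideal generated by $X$ in the commutative algebra
$(Sh(X),\sh)$. Consider the derivation $\theta$ of this algebra given by
$\theta(u)=\sum_xx\sh\partial_xu$. It fixes each $x\in X$ and maps $Sh(X)$
into $I$. So it acts on $I^k/I^{k+1}$ as multiplication by $k$. Since
$\bigcap_kI^k=0$, the operator $\theta$ is injective on $I$. Moreover,
\begin{equation}\label{theta}
(\theta^2-\theta)u=\sum_{x,y}x\sh y\sh\partial_x\partial_yu .
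\end{equation}

Put $f=\sum_xg_xx$, so that $g_x=\partial_xf$. By (\ref{adx}), the hypothesis
says that $\theta f=2f$. Then (\ref{theta}) gives $f\in I^2$, and so
$g_x\in I$. Since $g_x\in H$, (\ref{theta}) also gives
$\theta(\theta g_x-g_x)=0$. As $\theta$ is injective on $I$, we get
$\theta g_x=g_x$. Applying $\partial_y$ and using $g_x\in H$ again, we have
$$
\partial_yg_x=\partial_yg_x+\sum_zz\sh\partial_y\partial_zg_x
=\partial_yg_x-\theta(\partial_yg_x).
$$
Hence $\theta(\partial_y\partial_xf)=0$ for all $x,y\in X$.

The operator $\partial_y\partial_x-\partial_x\partial_y$ is a derivation, so
it maps $f\in I^2$ into $I$. The image is killed by $\theta$, and is
therefore zero. Thus $\partial_z\partial_y\partial_xf$ is symmetric in $x,y$.
It is also skew-symmetric in $y,z$, because $\partial_xf\in H$. A function of
three variables with these two symmetries is zero. Since $f$ is homogeneous
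of degree at least 3, we conclude that $f=0$. \done

\noindent\textbf{The proof of Theorem \ref{t1}:} Each element of $T(X)$ and
each linear relation involves finitely many letters. So we may assume that
$X$ is finite, say $|X|=d$.

For $n\geq2$ there are $d^{\,n-2}\binom d2$ words (\ref{basis}) of length
$n$. Their images under $\varphi$ are linearly independent. This is clear for
$n=2$. For $n\geq3$, a linear relation among the images has the form
$\sum_x[x,g_x]=0$, where each $g_x\in H$ is a linear combination of images of
the words (\ref{basis}) of length $n-1$. By Lemma \ref{lower} and induction,
the relation is trivial.

By Lemma \ref{upper}, $\dim T_n\leq d^{\,n-2}\binom d2$. Hence these words
form a basis of $T_n$, and $\varphi$ is injective. By (\ref{top}), applied to
the homogeneous component of highest degree, $\varphi_\lambda$ is injective
for every $\lambda$. Since $\varphi_\lambda$ factors through
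$U_\lambda(T(X))$, the map $T(X)\to U_\lambda(T(X))$ is injective. \done

\begin{corollary}
The multilinear part of $T(x_1,\dots,x_n)$ has dimension $n!/2$ for $n\geq2$.
The variety of Tortkara algebras is generated by each of the following:
\begin{enumerate}
\item[1)] the algebra $F[t]$ with the bracket
$[a,b]=b\int_0^ta-a\int_0^tb$;
\item[2)] the family of anticommutative algebras with bases $e_1,\dots,e_n$,
$n\geq1$, and brackets $[e_i,e_j]=e_j$ for $i<j$.
\end{enumerate}
\end{corollary}

\pf The dimension is read off from (\ref{basis}). The algebras in 1) and 2)
are Tortkara algebras by Lemma \ref{known}. For 2), take $F^n$ with the
componentwise product and the operator $P(e_i)=\sum_{j>i}e_j$ of weight 1.

Let $f\in T(x_1,\dots,x_n)$ be multilinear and nonzero. We must show that it
is not an identity of these algebras. By Theorem \ref{t1},
$$
\varphi(f)=\sum_{\sigma}c_\sigma x_{\sigma(1)}\cdots x_{\sigma(n)}\neq0 .
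$$

\textbf{1)} For positive integers $k_i$, the value of $f$ at $x_i=t^{k_i-1}$
is $t^{k_1+\dots+k_n-1}$ multiplied by
$$
\sum_\sigma c_\sigma\prod_{j=1}^{n-1}(k_{\sigma(1)}+\dots+k_{\sigma(j)})^{-1}.
$$
The $n!$ rational functions in this sum are linearly independent. Indeed,
multiplying by $k_i$ and setting $k_i=0$ leaves only the terms with
$\sigma(1)=i$, and we can use induction on $n$. So some value of $f$ is
nonzero.

\textbf{2)} Let $w$ be a multilinear nonassociative word in
$x_{i_1},\dots,x_{i_k}$, where $i_1<\dots<i_k$. By induction on $k$, its
value at $x_i=e_i$ is $ce_{i_k}$, where $c$ is the coefficient of
$x_{i_1}\cdots x_{i_k}$ in $\varphi(w)$. After renumbering the variables we
may assume that $c_{\mathrm{id}}\neq0$. Then
$f(e_1,\dots,e_n)=c_{\mathrm{id}}e_n\neq0$. \done

\noindent\textbf{Remark.} Special identities exist in every positive
characteristic. In $Sh^+(\{x,y\})$, put $u_k=x^ky-x^{k-1}yx$. Then
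$u_1=[x,y]$, and (\ref{adx}) gives $[x,u_k]=(k+1)u_{k+1}$. So in
characteristic $p$ the identity $x(x(\cdots(xy)))=0$, with $p$ factors $x$,
holds in the commutator algebra of every Zinbiel algebra. It fails in the
two-dimensional Lie algebra with $xy=y$, which satisfies (\ref{tort}).

\end{document}
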